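\documentclass[twocolumn,aps,prl,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Excluding primordial black hole capture as the source of the LIGO--Virgo--KAGRA events without assuming a mass function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binaries of primordial black holes (PBHs) formed by gravitational wave capture have been ruled out as the source of the LIGO events by counting events, for a log-normal mass function and one halo model. That argument does not cover other mass functions or stronger clustering. In this work we give an exclusion that does not use the count. Let $F$ be the fraction of mergers with primary mass below $m_*$, and $\mu$ the probability that a given heavier primary has a companion below $m_*$. We prove that, without mass segregation, $\mu\geq\sqrt F$ for every mass function, abundance and halo model. The standard rate of early-Universe binaries obeys the same inequality. We extend the bound to any superposition of clusters in partial or complete equipartition in convex potentials. The population inferred from GWTC-5.0 has $F\geq0.5$ for $m_*=15\,M_\odot$, so over $70\%$ of the $35\,M_\odot$ primaries should have companions below $15\,M_\odot$. Published fits allow at most $8$--$33\%$. Given these fits, neither unsegregated capture, nor capture in relaxed harmonic cores, nor the early two-body channel can be the sole source of the events. The exclusion extends to all convex potentials if the mass-ratio distribution at $35\,M_\odot$ is a power law with index at least 2, as recently inferred.
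\end{abstract}

\maketitle

A decade of gravitational wave (GW) observations has turned the study of binary black holes into the study of a population. The LIGO--Virgo--KAGRA (LVK) analysis of GWTC-5.0 uses 259 such mergers and finds two concentrations in the mass plane, near $(10,10)\,M_\odot$ and $(35,30)\,M_\odot$ \cite{LVK5}. One proposed origin for these events is primordial black holes (PBHs) that capture each other in dark matter halos by emitting GWs \cite{Bird}. Khalouei et al.\ \cite{Khalouei} simulated this scenario with a log-normal mass function and Navarro--Frenk--White (NFW) halos. With all dark matter in PBHs they expected 0.5 events in the second observing run, against seven observed. They rejected the scenario and suggested that binaries formed in the early Universe might account for the events.

An exclusion by counting depends on the normalization of the rate, which clustering can raise by orders of magnitude. Capture with a clustering factor and a broad mass function has therefore remained under study \cite{Clesse,Carr}. Magaraggia et al.\ \cite{Magaraggia} recently noted that such a model appears to give too many unequal-mass binaries, and left open whether the mass function or the capture prescription is responsible. For early-Universe binaries, fits with particular families of mass functions disfavor a purely primordial origin \cite{Hall,Hutsi}, while a binned mass function has been fitted to GWTC-3 under that hypothesis \cite{Chen}.

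Our approach builds on two earlier ideas. Kocsis et al.\ \cite{Kocsis} observed that the mixed second derivative of the logarithm of the merger rate does not depend on the mass function, and Gond\'an et al.\ \cite{Gondan} computed it for segregated galactic nuclei. Fishbach and Holz \cite{Fishbach} found that random pairing of black holes is disfavored, using parametrized mass spectra (see also Ref.~\cite{Farah}). Antonini et al.\ \cite{Antonini} derived the exact companion distribution for independent draws and saw that it predicts too many light companions in GWTC-5.0 (see also Ref.~\cite{Roy}). PBH binaries are not independent draws, however, least of all in segregated clusters.

In this work, we bound the mixed derivative for entire populations of halos and relaxed clusters, and turn any such bound into an inequality between measured merger fractions. The result holds for all mass functions at once and is unaffected by the normalization of the rate.

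We describe the PBH mass function by an arbitrary measure $dn(m)$, which may be broad, multipeaked or discrete. At a fixed redshift, the merger rate for unordered masses $m$ and $m'$ is
\begin{equation}
dR=\tfrac12K(m,m')\,dn(m)\,dn(m'),
\label{rate}
\end{equation}
with a smooth, positive, symmetric kernel $K$. We write $M=m+m'$ and $\eta=mm'/M^2$, and define
\begin{equation}
C(m,m')=\frac{\partial^2\ln K}{\partial\ln m\,\partial\ln m'}.
\label{C}
\end{equation}
This is the local dependence function of statistics \cite{Holland}, and $-C/\eta$ is the parameter $\alpha$ of Ref.~\cite{Kocsis}. Factors depending on only one mass drop out of $C$, as do the PBH abundance and any overall clustering factor.

The cross section for capture at relative speed $u$ is \cite{Quinlan,Mouri}
\begin{equation}
\sigma=2\pi\left(\frac{85\pi}{6\sqrt2}\right)^{2/7}
\frac{G^2M^{10/7}(mm')^{2/7}}{c^{10/7}u^{18/7}}.
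\end{equation}
As in Refs.~\cite{Bird,Khalouei}, we take the merger to follow promptly. Let $g(\bm r,\bm v|m)\,dn(m)$ be the phase-space density of PBHs, including all halos and subhalos. Then $K\propto M^{10/7}(mm')^{2/7}Q$, where
\begin{equation}
Q=\int d^3r\,d^3v\,d^3v'\,
\frac{g(\bm r,\bm v|m)\,g(\bm r,\bm v'|m')}{|\bm v-\bm v'|^{11/7}}.
\label{Q}
\end{equation}
We assume that $g$ is regular enough in $m$ to differentiate under the integral. Let $s=\partial\ln g/\partial\ln m$ and $s'=\partial\ln g/\partial\ln m'$, evaluated for the two partners. Two differentiations give
\begin{equation}
C=-\tfrac{10}{7}\eta+\Gamma,\qquad
\Gamma=\langle ss'\rangle-\langle s\rangle\langle s'\rangle,
\label{identity}
\end{equation}
where the averages are weighted by the integrand of Eq.~(\ref{Q}). All the dependence on the halos is contained in the covariance $\Gamma$.

If masses are assigned independently of positions and velocities at formation, and the evolution is collisionless, all species obey the same Vlasov equation with the same initial data. Then $g$ does not depend on $m$, however strongly the PBHs are clustered, and $C=-10\eta/7<0$. This case includes the capture rates used in Refs.~\cite{Khalouei,Clesse,Magaraggia}.

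In the next step, we allow for mass segregation, since the small halos that dominate the rate may relax. Consider any collection of separate clusters $j$, each with the mass function $dn$ and with
\begin{equation}
\begin{split}
g_j&=N_j\left(\frac{\theta}{2\pi}\right)^{3/2}
\frac{e^{-\theta(v^2/2+\Phi_j)}}{Z_j(\theta)},\\
Z_j(\theta)&=\int_{\Omega_j}e^{-\theta\Phi_j}\,d^3r .
\end{split}
\label{thermal}
\end{equation}
Here $N_j$ is a normalization, $\Omega_j$ is a convex region, and $\Phi_j(\bm r)$ is a convex potential. In a spherical system, convexity means that the acceleration does not decrease outward, as in a core or an $r^{-1}$ cusp. The inverse velocity variance $\theta=\theta_j(m)$ is any smooth function with
\begin{equation}
0\leq\epsilon\equiv\frac{d\ln\theta}{d\ln m}\leq1 .
\end{equation}
The two limits correspond to no segregation and to full equipartition. The clusters may differ in size, shape and degree of relaxation, and halos with any mass-independent $g$ may be added. We show that \emph{every such population satisfies}
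\begin{equation}
\Gamma\leq\frac{D(D+4)}{16}<1.843,\qquad D=\frac{53}{14},
\label{convex}
\end{equation}
\emph{and, if all the relaxed clusters are harmonic wells with $\Omega_j=\mathbb R^3$,}
\begin{equation}
\Gamma\leq\frac{(D+1)^2}{16}<0.675,\qquad D=\frac{16}{7}.
\label{harmonic}
\end{equation}

We use one published result. If a random vector in $\mathbb R^k$ has a log-concave density $\rho$, the variance of $\ln\rho$ is at most $k$ \cite{Fradelizi}. The density $e^{-\theta\Phi_j}/Z_j$ is log-concave, and the second derivative of $\zeta=\ln Z_j$ is the variance of $\Phi_j$. Hence
\begin{equation}
0\leq\frac{d^2\zeta}{d\theta^2}\leq\frac{d}{\theta^2},
\label{var}
\end{equation}
with $d=3$. For a harmonic well $Z_j\propto\theta^{-3/2}$, so the upper bound is an equality with $d=3/2$. In both cases we put $D=d+11/14$.

Let $\theta$ and $\theta'$ belong to the two partners, and put $\Theta=\theta+\theta'$ and $w=\theta'/\Theta$. Their relative velocity is Gaussian with variance $\Theta/(\theta\theta')$ per component, so cluster $j$ contributes
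\begin{equation}
Q_j\propto\left(\frac{\theta\theta'}{\Theta}\right)^{11/14}
\frac{Z_j(\Theta)}{Z_j(\theta)Z_j(\theta')}.
\end{equation}
Denote by $t$ and $t'$ the derivatives of $\ln Q_j$ with respect to $\ln m$ and $\ln m'$, and by $\Gamma_j$ its mixed derivative. With dots for derivatives of $\zeta$,
\begin{align}
t&=\epsilon\left[\tfrac{11}{14}w+\theta\int_\theta^\Theta\ddot\zeta(\xi)\,d\xi\right],\\
\Gamma_j&=\epsilon\epsilon'\theta\theta'
\left[\frac{11}{14\,\Theta^2}+\ddot\zeta(\Theta)\right].
\end{align}
Equation~(\ref{var}) now gives $0\leq t\leq Dw$, $0\leq t'\leq D(1-w)$ and $\Gamma_j\leq Dw(1-w)\leq D/4$. In particular, $\tau=\sqrt{tt'}$ lies in $[0,D/2]$. An unsegregated halo has $t=t'=\Gamma_j=0$ and obeys the same bounds.

For the sum $Q=\sum_jQ_j$, let a bar denote the average with weights $Q_j/Q$. Then
\begin{equation}
\Gamma=\overline{\Gamma_j}+\overline{tt'}-\bar t\,\overline{t'}
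\leq\overline{\Gamma_j}+\overline{\tau^2}-\bar\tau^2,
\end{equation}
by the Cauchy--Schwarz inequality. Since $\overline{\tau^2}\leq D\bar\tau/2$, the last two terms sum to at most $D^2/16$, which proves Eq.~(\ref{convex}). For harmonic wells $t=D\epsilon w$, $t'=D\epsilon'(1-w)$ and $\Gamma_j=\tau^2/D$. Hence $\Gamma\leq(D+1)\bar\tau/2-\bar\tau^2$, and maximizing over $\bar\tau$ proves Eq.~(\ref{harmonic}).

We will need masses between $5$ and $35\,M_\odot$, where $\eta\geq7/64$ and so $C\leq\Gamma-5/32$. On this range $C\leq\kappa$, with $\kappa=0.52$ for harmonic wells and $\kappa=1.69$ for convex potentials.

The early-Universe channel can be treated in the same way. The standard two-body rate is \cite{Raidal,Hutsi}
\begin{equation}
\begin{split}
K&\propto mm'\,M^{-32/37}\eta^{-34/37}\,h^{21/74}e^{-\bar N},\\
h&=\left[\frac{a_1}{\bar N+a_2}+a_3\right]^{-1},\qquad \bar N=a_4M .
\end{split}
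\label{early}
\end{equation}
The positive constants $a_i$ depend on the abundance and on moments of the mass function, but not on $m$ or $m'$. The same is true of the omitted late-time suppression factor. Up to single-mass factors, $K$ equals $M^{36/37}h^{21/74}e^{-\bar N}$. The function $h$ is positive and concave in $M$, so $\ln h$ is concave, and $\bar N$ is linear in $M$. Therefore $C\leq-36\eta/37<0$ for every mass function.

In what follows, we convert a bound on $C$ into a constraint on observable fractions. Choose masses $a<m_*<x$, and call $A=[a,m_*]$ light and $B=(m_*,x]$ heavy. Let $R_{AA}$ and $R_{BB}$ be the rates of mergers with both masses in $A$ or both in $B$. Let $F$ be the ratio of $R_{AA}$ to the rate with both masses in $[a,x]$. The companions of a primary of mass $x$ have the probability distribution
\begin{equation}
d\mu(m)\propto K(x,m)\,dn(m),\qquad a\leq m\leq x .
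\end{equation}
We write $\ell=\ln(x/m)$ and $\ell'=\ln(x/m')$. \emph{If $C\leq\kappa$ on $[a,x]^2$ with $\kappa\geq0$, then for every mass function with $\mu(B)>0$,}
\begin{equation}
\frac{R_{AA}}{R_{BB}}\leq
\left[\frac{1}{\mu(B)}\int_Ae^{\kappa\ell^2/2}\,d\mu\right]^2 .
\label{main1}
\end{equation}
\emph{If $C\leq0$, then also}
\begin{equation}
\mu(A)\geq\sqrt F .
\label{main2}
\end{equation}

To prove these, integrate Eq.~(\ref{C}) over the rectangle $[m,x]\times[m',x]$ in logarithmic variables:
\begin{equation}
\frac{K(m,m')K(x,x)}{K(x,m)K(x,m')}=e^{\kappa\ell\ell'-\Delta(m,m')}.
\label{rectangle}
\end{equation}
Here $\Delta$ is the integral of $\kappa-C$ over the rectangle. It is therefore non-negative and non-increasing in each mass. Equation~(\ref{rate}) becomes
\begin{equation}
dR\propto e^{\kappa\ell\ell'-\Delta}\,d\mu(m)\,d\mu(m'),
\label{reduced}
\end{equation}
in which the mass function no longer appears. Put $\Delta_*=\Delta(m_*,m_*)$. On $A\times A$ we have $\Delta\geq\Delta_*$ and $\ell\ell'\leq(\ell^2+\ell'^2)/2$. On $B\times B$ we have $\Delta\leq\Delta_*$ and $\ell\ell'\geq0$. Integrating Eq.~(\ref{reduced}) over the two squares and dividing gives Eq.~(\ref{main1}).

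For $\kappa=0$, the weight $e^{-\Delta}$ is non-decreasing in each mass. The mean of a non-decreasing function over $A$ is at most its mean over $[a,x]$, so
\begin{equation}
\int_Ae^{-\Delta}\,d\mu(m)\leq\mu(A)\int_a^xe^{-\Delta}\,d\mu(m).
\end{equation}
The right side is non-decreasing in $m'$. Repeating the step for $m'$ gives $F\leq\mu(A)^2$, which is Eq.~(\ref{main2}). This is a standard argument for negative dependence \cite{Lehmann}. Equality holds for the independent draws of Ref.~\cite{Antonini}, so the bound is optimal among kernels with $C\leq0$.

Now, we compare with the observations, taking $m_*=15\,M_\odot$ and $x=35\,M_\odot$. We use published intrinsic distributions, which already account for selection effects and measurement errors. They neglect lensing, which Ref.~\cite{Khalouei} found to be unimportant at $z<1$. The LVK finds that the fraction of binary black hole mergers with primary mass in $(8,15)\,M_\odot$ is $f_{10}=0.60^{+0.08}_{-0.10}$ in its nonparametric \textsc{PixelPop} model and $0.72^{+0.07}_{-0.09}$ in its default model \cite{LVK5}. The intervals are at $90\%$ credibility. The default model has a mass-ratio distribution $\propto q^\beta$ with $\beta=1.0^{+0.8}_{-0.7}$. Flanagan et al.\ \cite{Flanagan} let $\beta$ vary freely with the primary mass. They find $\beta\gtrsim2$ at $90\%$ credibility both below $18\,M_\odot$ and between $30$ and $50\,M_\odot$. We adopt the ends of the intervals most favorable to PBHs:
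\begin{equation}
\begin{aligned}
&\text{flexible fits:}&&f_{10}\geq0.50,&&\beta\geq2,\\
&\text{default fit:}&&f_{10}\geq0.63,&&\beta\geq0.3 .
\end{aligned}
\label{inputs}
\end{equation}

First let $a$ be the lower mass limit of these analyses, so that $F\geq f_{10}$. Equation~(\ref{main2}) requires $\mu(A)>0.70$ for the flexible fits and $\mu(A)>0.79$ for the default fit. A power law with $\lambda=1+\beta>0$ has $\mu(A)\leq(3/7)^\lambda$, and a cutoff or taper at low mass only reduces this value. The fits thus give $\mu(A)<0.079$ and $\mu(A)<0.34$, respectively. Equivalently, the measured $F$ exceeds the largest allowed value by factors of at least $80$ and $5.7$. For a power law cut off at $3\,M_\odot$, agreement would need $\beta<-1$. The choice of $x$ is not critical: the requirement $\mu(A)\geq\sqrt{f_{10}}$ holds for every $x>m_*$, and so for the average over any bin of heavier primaries.

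For segregated clusters we take $a=5\,M_\odot$. Among primaries above $8\,M_\odot$, at most a fraction $(5/8)^\lambda$ have companions below $a$. Also, $R_{BB}$ is at most a fraction $1-f_{10}$ of the total rate. Both lines of Eq.~(\ref{inputs}) then give
\begin{equation}
\frac{R_{AA}}{R_{BB}}\geq
\frac{f_{10}\,[1-(5/8)^\lambda]}{1-f_{10}}>0.75 .
\label{observed}
\end{equation}
On the right side of Eq.~(\ref{main1}), the range of integration is from $\ell_*=\ln(7/3)$ to $\ell_a=\ln7$, and
\begin{equation}
\frac{d\mu}{\mu(B)}\leq
\frac{\lambda e^{-\lambda\ell}\,d\ell}{1-e^{-\lambda\ell_*}},
\end{equation}
which decreases with $\lambda$ for $\ell\geq\ell_*$. The exponent $E(\ell)=\kappa\ell^2/2-\lambda\ell$ is convex and so lies below its chord. Integrating the chord gives $R_{AA}/R_{BB}\leq U$, where
\begin{equation}
\sqrt U=\frac{e^{E(\ell_*)}-e^{E(\ell_a)}}
{(1-e^{-\lambda\ell_*})\,[1-\kappa(\ell_*+\ell_a)/2\lambda]} .
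\label{U}
\end{equation}

\begin{table}[b]
\caption{The upper bound $U$ on $R_{AA}/R_{BB}$ from Eq.~(\ref{U}), rounded up. Each entry holds for every mass function and abundance. A value below $0.75$ contradicts Eq.~(\ref{observed}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Channel & $\kappa$ & $\beta\geq2$ & $\beta\geq1$ & $\beta\geq0.3$\\
\hline
Capture, unsegregated & 0 & 0.0068 & 0.040 & 0.15\\
Early two-body & 0 & 0.0068 & 0.040 & 0.15\\
Capture, harmonic wells & 0.52 & 0.016 & 0.11 & 0.41\\
Capture, convex wells & 1.69 & 0.14 & 1.3 & 6.1\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the results. The first three channels are excluded by both sets of inputs. With the flexible fits, the last one is excluded too, by a factor of five. For the capture prescription of Ref.~\cite{Magaraggia}, no change of the mass function can remove the excess of unequal-mass binaries while reproducing both groups of events. The early two-body alternative suggested in Ref.~\cite{Khalouei} fails for the same reason.

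The inequality also limits a partial contribution. Suppose that one PBH channel supplies a share $\varphi_A$ of $R_{AA}$, and a share $\varphi_B$ of the mergers of a $35\,M_\odot$ primary with a companion in $B$. We apply Eq.~(\ref{main1}) to that channel alone. Its rate in $B\times B$ cannot exceed the total, and neither can its rate of pairing $x$ with any light companion. It follows that $\varphi_AR_{AA}\leq R_{BB}U/\varphi_B^2$, or
\begin{equation}
\varphi_A\varphi_B^2\leq U/0.75 .
\label{share}
\end{equation}
With the flexible fits, the right side is below $0.0091$, $0.021$ and $0.19$ for the three values of $\kappa$. For example, an unsegregated channel that supplies half of the heavy mergers can supply at most $4\%$ of the light ones.

We note that the inequalities are exact within the stated models, whereas the exclusions rest on published fits. The two flexible inputs come from different analyses of the same events, and we do not assign a joint significance. We have not used the newly released GWTC-6.0 analysis \cite{LVK6}.

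The main modeling assumption in the inputs is the power law in $q$, which we can check against the kernel density estimate of Dent et al.\ \cite{Dent}. Their rate density $\mathcal R$ in logarithmic masses peaks at equal masses of $9.3$ and $32\,M_\odot$, the first peak being roughly ten times higher. Setting $m=m'$ in Eq.~(\ref{rectangle}) gives
\begin{equation}
\frac{\mathcal R(x,m)}{\mathcal R(x,x)}\geq
e^{-\kappa\ell^2/2}\sqrt{\frac{\mathcal R(m,m)}{\mathcal R(x,x)}} .
\end{equation}
The density at $(32,9.3)\,M_\odot$ would therefore be at least about $3.2$, $2.1$ or $0.9$ times that of the heavy peak, for the three values of $\kappa$. They do find a branch near $(30,9)\,M_\odot$, but describe it as less prominent than the equal-mass peaks. This rough check supports the first three rows of Table~\ref{tab}. It does not decide the last row, which should be regarded as conditional on the power law.

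Two ways remain for PBHs to contribute substantially. (i) A given channel may supply mainly one of the two groups, as allowed by Eq.~(\ref{share}), with the other group having a different origin. Limits on the absolute rate, such as that of Ref.~\cite{Khalouei}, remain the relevant test in that case. (ii) The masses may be sorted more strongly than in Eq.~(\ref{thermal}). Equation~(\ref{U}) gives $U<0.67$ for $\kappa=2.4$ and $\beta=2$. With the flexible fits, any capture model for the whole population must therefore reach $\Gamma>2.5$ somewhere between $5$ and $35\,M_\odot$. If $s$ varies over a range of width $W$, then $\Gamma\leq W^2/4$, so the local logarithmic slope of the mass function must vary by more than 3 across phase space. This might happen in nonconvex wells with cores dominated by the heaviest PBHs, or in clusters of very different composition. Those cases are not excluded here, nor are binaries formed in few-body encounters \cite{Barcelo} or reshaped by accretion.

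\section*{ACKNOWLEDGMENTS}
The observational numbers used here are those published in Refs.~\cite{LVK5,Flanagan,Dent}. No simulation or new fit was performed.

\end{document}
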